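# Every Magnetization Staircase Occurs for Repulsive Fermions in Some One-Dimensional Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all zero-temperature magnetization curves of $N$ trapped spin-1/2 fermions with contact repulsion in one dimension. By the Lieb–Mattis theorem, such a curve is a staircase leading from the smallest magnetization to full polarization. We prove that there is no other restriction. For every $N$ and every interaction strength $g>0$, the plateau values and all critical fields can be prescribed exactly by choosing a smooth trap. Any set of intermediate magnetizations can therefore be made inaccessible, and the whole gas can jump from a singlet directly to full polarization. The skipped states lie strictly above the ground state at every field, so the effect survives small changes of the trap and of $g$.

## 1. Introduction

Small fermionic samples can be prepared with a definite atom number and loaded into adjustable wells [1,2]. This has motivated many studies of how the shape of a one-dimensional trap affects the magnetism of a few particles [3].

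Sowiński [4] considered fermions whose spins are free to adjust to a magnetic field. Exact diagonalization for four to six particles in a one-parameter family of traps indicated that some magnetizations are never attained in a deep double well. The proposed explanation is that the two wells act independently and flip their spins at the same field.

For independent wells, however, the state in which only one well has flipped is exactly degenerate with the ground state at that field. Any tunneling can lift this degeneracy, and a narrow plateau may then replace the jump. It thus remained open whether a magnetization can really be skipped in a trap with finite barriers, and which patterns are possible.

The general constraint known for this system is the Lieb–Mattis ordering of levels [5], discussed for contact forces by Yang [6]. Skipping requires the energy to be non-convex in the spin, which this ordering does not decide. Non-convexity is known in other settings. Frustrated magnets can have macroscopic magnetization jumps [7]. Di Marino, Lewin and Nenna [8] constructed a three-dimensional Coulomb system whose energy is not convex in the particle number. The convex hull of the energy at high spin has recently been studied in density functional theory [9].

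Here we classify the magnetization curves of the model of [4] over all traps. As in [8], we first solve a problem on finitely many sites and then transfer it to the continuum. The lattice problem is the donor–acceptor chain from the theory of the neutral–ionic transition [10–12]. The new ingredient is a choice of site energies for which arbitrarily many spin flips bind together, although the only force is a contact repulsion.

## 2. The System Studied

We set $\hbar=m=1$ and call a smooth function $V$ with $V(x)\to+\infty$ as $|x|\to\infty$ a *trap*. For $N=N_\uparrow+N_\downarrow\ge2$ particles and $g>0$, the Hamiltonian is

$$
H=\sum_{j=1}^N\Big(-\tfrac12\partial_{x_j}^2+V(x_j)\Big)+gW,\qquad W=\sum_{j\le N_\uparrow<l}\delta(x_j-x_l). \tag{1}
$$

It acts on functions antisymmetric within each spin component. We treat it as a quadratic form. By the trace theorem, $W$ is a nonnegative bounded form on the Sobolev space $H^1$.

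Let $e_M$ be the lowest eigenvalue of (1) with magnetization $M=N_\uparrow-N_\downarrow$. In a field $B$, the ground state minimizes $e_M-BM$ (our sign of $B$ is opposite to that of [4]). Since $e_{-M}=e_M$, we take $B\ge0$.

A *staircase* consists of integers $M_0<M_1<\dots<M_r=N$ of the same parity as $N$, with $M_0\in\{0,1\}$, together with fields $0=B_0<B_1<\dots<B_r<B_{r+1}=\infty$. A trap *realizes* it if the ground state has $M=M_j$ whenever $B_j<B<B_{j+1}$.

The Lieb–Mattis theorem [5,6] states that, at finite $g$, the lowest energy with total spin $S$ increases strictly with $S$. Hence $e_M$ increases strictly with $|M|$. Taking the lower convex hull of $e_M$ shows that every trap realizes some staircase.

We call the realization *strict* if only $M_{j-1}$ and $M_j$ occur in the ground state at $B=B_j$, for each $j\ge1$. In terms of the slopes

$$
s_j=\frac{e_{M_j}-e_{M_{j-1}}}{M_j-M_{j-1}},
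$$

a strict realization is equivalent to $s_j=B_j$ for all $j\geq 1$, together with

$$
e_M>e_{M_{j-1}}+s_j\,(M-M_{j-1})\qquad\text{for } M_{j-1}<M<M_j. \tag{2}
$$

Exact skipping is necessarily an interaction effect. At $g=0$ one has $e_{M+2}-e_M=\lambda_{N_\uparrow+1}-\lambda_{N_\downarrow}$, where $\lambda_1<\lambda_2<\dots$ are the single-particle levels. This difference increases strictly with $M$. So in any fixed trap, including a deep double well, every magnetization is attained at $g=0$ and, by continuity, at small $g$.

## 3. The Method

### 3.1. From a Trap to a Hubbard Chain

Divide the hard-wall box $(0,N\ell)$ into $N$ cells of width $\ell$. Given $t_1,\dots,t_{N-1}>0$ and real $\varepsilon_1,\dots,\varepsilon_N$, put $t_0=t_N=0$ and

$$
V_\ell(x)=\sum_{i=1}^{N-1}\frac{\pi^2}{2t_i\ell^3}\,\delta(x-i\ell)+\sum_{i=1}^N\Big(\varepsilon_i+t_{i-1}+t_i-\frac{\pi^2}{2\ell^2}\Big)\mathbf 1_{((i-1)\ell,\,i\ell)}(x). \tag{3}
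$$

The walls and barriers will be smoothed at the end. We compare (3) with the Hubbard chain

$$
H_{\rm Hub}=-\sum_{i,\sigma}t_i\big(c^\dagger_{i\sigma}c_{i+1,\sigma}+\text{h.c.}\big)+\sum_i\varepsilon_in_i+Un_2,\qquad n_2=\sum_in_{i\uparrow}n_{i\downarrow}.
$$

Such tight-binding reductions are standard. We need one whose absolute error vanishes while $U$ diverges, so we give a proof.

**Lemma 1.** *Fix $g$ and the $t_i$, and let $\varepsilon_i=O(1/\ell)$. Set*

$$
U=U_\ell=\frac{3g}{2\ell}-\kappa g^2,\qquad \kappa=\frac1{12}+\frac1{4\pi^2}.
$$

*In each magnetization sector, the lowest energy $e$ in the potential (3) and the lowest eigenvalue $E$ of $H_{\rm Hub}$ satisfy $e-E\to0$ as $\ell\to0$.*

*Proof.* Constants $c,C>0$ below do not depend on $\ell$.

**One particle.** Substitute $x=\ell y$ and multiply the Hamiltonian by $\ell^2$. The interaction becomes $g\ell W$. Let $\chi_i=\sqrt2\sin\pi(y-i+1)$ on the cell $(i-1,i)$, and zero elsewhere. Let $P$ project onto the span of the $\chi_i$, and let $Q=1-P$. For $u\in H^1_0(0,N)$ define

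$$
\mathfrak k[u]=\tfrac12\|u'\|^2-\tfrac{\pi^2}2\|u\|^2,\qquad b_i(u)=\langle\chi_i+\chi_{i+1},u\rangle .
$$

Integration by parts gives $\mathfrak k(\chi_i,u)=-\frac{\pi}{\sqrt2}\big(u(i-1)+u(i)\big)$. Completing the square, with sums over $1\le i<N$,

$$
\mathfrak k[u]+\sum_i\frac{\pi^2|u(i)|^2}{2t_i\ell^2}
=\mathfrak k[Qu]+\sum_i\frac{\pi^2}{2t_i\ell^2}\Big|u(i)-\frac{\sqrt2}{\pi}t_i\ell^2b_i(u)\Big|^2-\ell^2\sum_it_i|b_i(u)|^2. \tag{4}
$$

The last sum combines with the cell potentials $\ell^2(\varepsilon_i+t_{i-1}+t_i)$ into an operator of norm $O(\ell)$ that commutes with $P$. On the range of $P$, this operator is $\ell^2$ times the one-body part of $H_{\rm Hub}$.

Choose $\theta_i\in H^1_0$ with $P\theta_i=0$ and $\theta_i(i')=\delta_{ii'}$, for example $Q$ applied to a hat function. The function $v=Qu-\sum_iu(i)\theta_i$ vanishes at the integers and is orthogonal to every $\chi_i$. Hence $\|v'\|^2\ge4\pi^2\|v\|^2$ and $\mathfrak k[v]\ge\frac38\|v'\|^2$. It follows that

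$$
\mathfrak k[Qu]\ge c\|Qu\|_{H^1}^2-C\sum_i|u(i)|^2. \tag{5}
$$

**Many particles.** Let $\Pi=P^{\otimes N}$ and write $\Psi=\Phi+R$ with $\Phi=\Pi\Psi$. We identify the range of $\Pi$ with the Hubbard space. Let $K[R]$ and $X[\Psi]\ge0$ be the first and second terms on the right of (4), summed over the particles and integrated over the other variables. The first depends only on $R$ because $Q_j\Phi=0$. Put

$$
\Gamma[R]=\sum_{j,i}\big\|R|_{y_j=i}\big\|^2 .
$$

Using (5), $\sum_jQ_j\ge1-\Pi$ and $\|\partial_jP_jR\|\le\pi\|R\|$, we obtain

$$
K[R]\ge c\|R\|^2_{H^1}-C\Gamma[R],\qquad X[\Psi]\ge c\ell^{-2}\Gamma[R]-C\ell^2\|\Psi\|^2. \tag{6}
$$

Since $\int\chi_i^4=3/2$, we also have

$$
\ell^2\langle\Psi,H\Psi\rangle=\ell^2\big\langle\Phi,(H_{\rm Hub}+\kappa g^2n_2)\Phi\big\rangle+K[R]+2g\ell\,\mathrm{Re}\,W(\Phi,R)+X[\Psi]+O(\ell)\|R\|_{H^1}^2. \tag{7}
$$

**The second-order shift.** We claim that

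$$
\min_{\Pi\rho=0,\ \Gamma[\rho]=0}\big\{K[\rho]+2g\,\mathrm{Re}\,W(\Phi,\rho)\big\}=-\kappa g^2\langle\Phi,n_2\Phi\rangle. \tag{8}
$$

On $\Gamma=0$, the form $K$ describes free particles in isolated cells, with orbital energies $(n^2-1)\pi^2/2$. The left side of (8) is therefore the usual second-order perturbation sum.

The form $W$ conserves the occupation numbers of each cell, so different Hubbard configurations do not interfere. It can only excite the pair in a doubly occupied cell from the orbitals $(1,1)$ to $(m,n)\ne(1,1)$, with amplitude $\delta_{mn}-\frac12\delta_{|m-n|,2}$. Each such cell contributes $-g^2$ times

$$
\sum_{n\ge2}\frac1{\pi^2(n^2-1)}+\sum_{n\ge1}\frac1{2\pi^2(n+1)^2}=\kappa .
$$

This proves (8). The minimizer $\rho_\Phi\in H^1$ depends linearly on $\Phi$.

**Upper bound.** Let $\Phi$ be a normalized Hubbard ground state, and define

$$
Fu=\frac{\sqrt2}\pi\sum_it_ib_i(u)\theta_i,\qquad \Psi=(1+\ell^2F)^{\otimes N}(\Phi+\ell\rho_\Phi).
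$$

Because $PF=0$, we have $\Pi\Psi=\Phi$ and $X[\Psi]=0$. Moreover $R=\ell\rho_\Phi+O(\ell^2)$ in $H^1$, and $\|\Psi\|^2=1+O(\ell^2)$. Since $E=O(1/\ell)$, equations (7) and (8) give $e\le E+O(\ell)$.

**Lower bound.** Now let $\Psi$ be a normalized continuum ground state. Then

$$
\langle\Phi,H_{\rm Hub}\Phi\rangle\ge E(1-\|R\|^2)\geq E-C\|R\|^2/\ell.
$$

Combining this with (6), (7) and the upper bound gives, for small $\ell$,

$$
c\|R\|_{H^1}^2+c\ell^{-2}\Gamma[R]\le C\ell^2+C\ell\|R\|_{H^1}.
$$

Thus $\|R\|_{H^1}=O(\ell)$ and $\Gamma[R]=O(\ell^4)$. Every sequence $\ell\to0$ has a subsequence along which $\Phi\to\Phi_0$ and $R/\ell\rightharpoonup\rho$ in $H^1$, with $\Pi\rho=0$ and $\Gamma[\rho]=0$. By Rellich's theorem, $K$ is weakly lower semicontinuous. Dropping $X\ge0$ in (7) and using (8), we find

$$
\liminf\,(e-E)\ge\kappa g^2\langle\Phi_0,n_2\Phi_0\rangle+K[\rho]+2g\,\mathrm{Re}\,W(\Phi_0,\rho)\ge0. \qquad\square
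$$

### 3.2. Donors and Acceptors

Label each site as an acceptor (A) or a donor (D). For fixed numbers $d_i$, choose

$$
\varepsilon_i=d_i\ \text{ on acceptors},\qquad \varepsilon_i=-U-d_i\ \text{ on donors}. \tag{9}
$$

An empty acceptor or a doubly occupied donor is called *neutral*, and a singly occupied site is called *ionic*. After a constant is subtracted, each site has energy $0$ if neutral, $d_i$ if ionic, and $U+2d_i$ in its remaining state.

As $U\to\infty$, the lowest energy in each sector, less this constant, converges to that of the compression $\tilde H$ to neutral and ionic states. This is the three-state model of [10–12]. Every sector contains such states, since all sites may be ionic.

On an A–D bond, the hopping in $\tilde H$ converts two neutral sites into an ionic singlet and back, with amplitude of modulus $\sqrt2\,t_i$. It annihilates the other states of the bond. If $p$ acceptors and $q$ donors are ionic, the *charge* $\nu=p-q$ is conserved. The particle number is $\nu$ plus twice the number of donors.

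## 4. Ground-State Magnetization

**Theorem.** *Let $N\ge2$ and $g>0$. Every staircase is strictly realized by a trap*

$$
V(x)=\tfrac12x^2+u(x),\qquad u\in C_c^\infty(\mathbb R).
$$

*The set of attained magnetizations is unchanged by sufficiently small changes of $g$, and by perturbations of $V$ that are small in the supremum norm.*

Thus, for each $N$ and $g>0$, the possible magnetization curves are exactly the staircases. We begin with the smallest example and then give the general proof.

### 4.1. Four Particles

Take a chain A–D–A with hopping $t$ and $d_i=0$, and an isolated donor with $d=\sqrt3\,t$. Four particles correspond to total charge zero, which leaves two cases.

- If the isolated donor is neutral, the chain has $\nu=0$. Its neutral state couples to two orthogonal singlets, so the lowest singlet has energy $-2t$. The triplets have energy $0$.
- If the isolated donor is ionic, the chain has $\nu=1$. The two states with one ionic acceptor couple to two three-spin doublets whose overlap is $\pm\frac12$. The chain's doublets therefore have energies $\pm t$ and $\pm\sqrt3\,t$, and its quartet has energy $0$.

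Consequently

$$
e_0=-2t,\qquad e_2=0,\qquad e_4=\sqrt3\,t .
$$

The ground state jumps from $M=0$ to $M=4$ at $B=(2+\sqrt3)t/4$. At that field the state $M=2$ is higher by $(2-\sqrt3)t/2$. Four is the smallest particle number for which there is an intermediate value to skip.

### 4.2. A Jump of Arbitrary Height

Consider the chain A–D–A–⋯–A with $2k-1$ sites and uniform hopping $t$. Let $z_i$ be the number of neighbors of site $i$. For $\beta>0$ and $\zeta>0$, set

$$
d_i=\beta+\tau(\zeta_i-z_i),\qquad \tau=\frac{t^2}{2\beta},\qquad
\zeta_i=\begin{cases}(k-1)\zeta&\text{on acceptors},\\ -k\zeta&\text{on donors}.\end{cases} \tag{10}
$$

**Lemma 2.** *For each $k\ge1$ there are $\zeta,c>0$ such that the following holds for small $t$, uniformly for $\beta$ in compact subsets of $(0,\infty)$. The lowest eigenvalue of $\tilde H-\beta M$ equals $-4(k-1)\tau+O(t^3)$ in the sectors $(\nu,M)=(0,0)$ and $(1,2k-1)$. In every other sector it is at least $-4(k-1)\tau+c\tau$.*

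*Proof.* At $t=0$, the operator $\tilde H-\beta M$ is $2\beta$ times the number of ionic sites with spin down. Its kernel is spanned by words in the letters $0$ (neutral) and $\uparrow$. A word with $p$ ionic acceptors and $q$ ionic donors lies in the sector $(\nu,M)=(p-q,p+q)$. Sectors containing no word have energy at least $2\beta-O(t)$. To the others we apply degenerate perturbation theory.

**The effective operator.** Acting on a word, the hopping can only create a singlet on a bond $00$, at energy cost $2\beta$. The first-order term therefore vanishes. At second order, the new down spin must be annihilated together with a neighboring up spin. There are two ways to do this:

- With its original partner, which gives $-2\tau$ for each bond $00$.
- With an up spin on its other side, which gives the *move* $00\!\uparrow\;\leftrightarrow\;\uparrow\!00$, with amplitude of modulus $\tau$.

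Let $o_i\in\{0,1\}$ indicate an ionic site. Call a bond with $o_i\ne o_{i+1}$ a *wall*, and let $I$ count the walls. Use

$$
-2(1-o_i)(1-o_{i+1})=-2+(o_i+o_{i+1})+(o_i-o_{i+1})^2 .
$$

Summed over bonds, the middle term cancels the $z_i$ in (10). The effective operator is therefore

$$
-4(k-1)\tau+\tau\big\{\Lambda+\zeta[(k-1)p-kq]\big\},\qquad \Lambda=I-\mathcal A, \tag{11}
$$

where $\mathcal A$ has entries of modulus one between words related by a move, and zero otherwise. The error in the eigenvalues is $O(t^3)$.

**Positivity of $\Lambda$.** Each wall borders a run of zeros. If the run has length at least two, exactly one move carries the arrow across that wall. If it has length one, there is no such move, and we call the wall *blocked*. Let $I_{\rm bl}(w)$ count the blocked walls of a word $w$. Then $I(w)$ is the number of moves from $w$ plus $I_{\rm bl}(w)$. Whatever the signs in $\mathcal A$,

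$$
\langle f,\Lambda f\rangle\ge\sum_{\text{moves }\{w,w'\}}\big(|f_w|-|f_{w'}|\big)^2+\sum_wI_{\rm bl}(w)|f_w|^2. \tag{12}
$$

So $\Lambda\ge0$. Moreover, a null vector vanishes on every word that can be moved to a word with a blocked wall.

Take a word containing at least one arrow. If one of its runs of zeros has odd length, repeatedly moving an adjacent arrow into the run reduces that length to one. This produces a blocked wall.

Otherwise all runs have even length, including the possibly empty runs at the ends. The arrows then occupy odd and even sites alternately. The first and last are on odd sites, because the chain has odd length. Hence $p=q+1$.

It follows that $\Lambda\ge\gamma$ for some $\gamma>0$ in all sectors except $p=q=0$ and $p=q+1$.

**The choice of $\zeta$.** Choose $\zeta>0$ with $\zeta k(k-1)<\gamma$. The operator in braces in (11) then behaves as follows:

- It vanishes on the neutral word, $p=q=0$.
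- It vanishes on the fully ionic word, $(p,q)=(k,k-1)$.
- It is at least $\zeta(k-1-q)>0$ when $p=q+1$ and $q<k-1$.
- It is at least $\gamma-\zeta k(k-1)>0$ in all remaining sectors.

There are finitely many sectors, so the lemma follows. $\square$

The chain thus prefers to be either entirely neutral or entirely polarized. Passing from one state to the other requires one extra particle, which an isolated donor will supply.

### 4.3. An Arbitrary Staircase

*Proof of the theorem.* Put $k_j=(M_j-M_{j-1})/2$. Fix $\eta>0$ so small that the intervals $[B_j-\eta,B_j+\eta]$, $1\le j\le r$, are disjoint and contained in $(0,\infty)$. Let $\mathcal B$ be their product. We construct a family of traps indexed by $\boldsymbol\beta\in\mathcal B$ such that

$$
|s_j(\boldsymbol\beta)-\beta_j|<\eta\ \text{ for all }j,\quad\text{and (2) holds throughout }\mathcal B. \tag{13}
$$

**Step 1: the three-state model.** For each $j$, form a block from the chain of Lemma 2 with parameters $(k_j,\beta_j)$ and one isolated donor with $d=\beta_j$. If $M_0=1$, add an isolated acceptor with $d=0$. Place these pieces in a row, with zero hopping between them. There are $N$ sites, and having $N$ particles means having total charge $M_0$.

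Fix $j$ and consider $\tilde H-\beta_jM$. Each piece conserves its own charge and magnetization.

At $t=0$, every piece outside block $j$ has a unique ground state, with a gap that is uniform on $\mathcal B$. Blocks $i<j$ and the extra acceptor are fully ionic with spin up, while blocks $i>j$ are neutral. For small $t$, the lowest sector of each such piece stays the same and remains separated by a gap. Together these sectors carry charge $M_0$ and magnetization $M_{j-1}$.

In block $j$, the isolated donor has zero energy when it is neutral or has spin up, and energy $2\beta_j$ with spin down. Its chain has the two low sectors of Lemma 2. Only two combinations of these low states have total charge zero:

- the neutral sector of the chain with a neutral donor, of magnetization $0$;
- the polarized chain with a spin-up donor, of magnetization $2k_j$.

Every other assignment of sectors with total charge $M_0$ costs an additional energy of at least a positive constant times $t^2$. Hence, for some number $Z_j$ and some $c>0$,

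$$
e_M-\beta_jM=Z_j+O(t^3)\quad\text{for }M=M_{j-1},M_j,\qquad e_M-\beta_jM\ge Z_j+ct^2\quad\text{otherwise}.
$$

This gives $s_j=\beta_j+O(t^3)$ and the inequalities (2), uniformly on $\mathcal B$. Fix $t$ so small that (13) holds.

**Step 2: a smooth trap.** The conditions (13) are finitely many strict inequalities on a compact set. They survive any sufficiently small uniform change of the energy differences. We make four such changes in succession.

In each of them, varying $\boldsymbol\beta$ changes the potential by at most $C|\boldsymbol\beta-\boldsymbol\beta'|$ in the supremum norm, with $C$ independent of the approximation. The energies are thus equi-Lipschitz in $\boldsymbol\beta$, and pointwise convergence on $\mathcal B$ is uniform.

(i) Give all the remaining bonds a small positive hopping.

(ii) Use the potential (3), with $\varepsilon_i$ given by (9) and $U=U_\ell$. Then $\varepsilon_i=O(1/\ell)$ and $U_\ell\to\infty$. By Lemma 1 and Section 3.2, the energy differences converge to those of $\tilde H$ as $\ell\to0$. Fix a small $\ell$.

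(iii) Replace the hard walls by the potential $x^2/2+D$ outside the box, and let $D\to\infty$. The box energies are upper bounds. The ground states are therefore bounded in $H^1$, and their weight outside the box tends to zero. Any weak limit is a normalized Dirichlet state of the box, so lower semicontinuity gives convergence of the energies. Fix a large $D$ and subtract it from the potential. The result is $x^2/2+\mu$, where $\mu$ is a compactly supported finite measure.

(iv) Mollify $\mu$. The mollified functions $u\in C_c^\infty$ converge to $\mu$ in $H^{-1}$. In one dimension,

$$
\big|\langle u-\mu,|f|^2\rangle\big|\le C\|u-\mu\|_{H^{-1}}\|f\|_{H^1}^2 .
$$

The change is therefore form-small relative to the kinetic energy, and the energies converge. Fix a sufficiently fine mollification.

We now have traps $x^2/2+u_{\boldsymbol\beta}$ that satisfy (13), with energies continuous in $\boldsymbol\beta$.

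**Step 3: the exact fields.** By (13), the continuous map

$$
\boldsymbol\beta\mapsto\big(B_j+\beta_j-s_j(\boldsymbol\beta)\big)_{j=1}^r
$$

sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point. There $s_j=B_j$ for all $j$ and (2) holds, so the staircase is strictly realized.

Finally, each $e_M$ is continuous in $g$ and under uniformly small perturbations of $V$. The strict inequalities (2) and $0<s_1<\dots<s_r$ persist under such changes. This proves the stability statement. $\square$

## 5. Conclusions

For repulsive spin-1/2 fermions in one dimension, the Lieb–Mattis theorem and parity are the only general restrictions on the ground-state magnetization curve. At any $N$ and $g>0$, a smooth trap can exclude any chosen set of intermediate magnetizations and place the remaining transitions at any prescribed increasing fields. In particular, for every even $N$ there is a trap in which all spins align in a single step.

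This turns the inaccessibility reported in [4] into an exact and stable effect and describes every form it can take. The mechanism is different: the spin flips are bound together by tunneling between donor and acceptor wells.

Our construction uses $N$ wells, and we have not estimated how deep they must be. It does not decide whether exact skipping occurs at some interaction strength in the particular double well of [4], and it does not cover attractive interactions.
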